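\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\rH}{\widetilde H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Carath\'eodory numbers of smooth curves]{Carath\'eodory numbers of smooth curves with and without real points at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
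The Carath\'eodory number of the truncated moment problem (TMP) of degree $k$ is the least number of atoms that suffices to represent every solvable moment sequence. Among curves with smooth projective closure it was known only in genus zero and, partly, in genus one. We determine it in every genus, for large $k$. If the curve has degree $q$ and compact real locus, it is $qk/2+1$ when the number of real components attains Harnack's bound, and $qk/2$ otherwise. For nonhyperelliptic curves with real points at infinity and even $k$, the additional atom is needed in exactly two further situations. This settles the question in large even degree for all smooth plane curves. For odd $k$ and $t\geq1$ real points at infinity, all transversal, the number is $(qk+t)/2$, which is the sharp form of Gaussian quadrature on a curve. Finally, we show that from genus two on the moment cone cannot be described by finitely many moment and localizing matrices.
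\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\RR^n$ be closed and let $\ell$ be a linear functional on the polynomials of degree at most $k$. The \textbf{truncated moment problem (TMP)} of degree $k$ on $K$ is to decide whether $\ell$ is integration against a positive Borel measure on $K$, called a \textbf{$K$--representing measure}. By Richter's theorem \cite{Ric57} such a measure, if there is one, can be chosen finitely atomic. The \textbf{Carath\'eodory number} $\cC_k(K)$ is the least integer $c$ such that every $\ell$ with a $K$--representing measure has one with at most $c$ atoms. Equivalently, it is the number of nodes needed, in the worst case, by a positive quadrature rule of degree $k$ on $K$.

Throughout, $X\subseteq\PP^n$ is a smooth, geometrically irreducible real projective curve of degree $q$ and genus $g$, not contained in the hyperplane at infinity. Its real locus $Y=X(\RR)$ consists of $r\geq1$ circles. We write $S\subset Y$ for the set of real points at infinity and put
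$$t=|S|,\qquad K=Y\setminus S\subseteq\RR^n.$$
Harnack's inequality states that $r\leq g+1$. The curve is \textbf{dividing} if $X\setminus Y$ is disconnected, and then $r\equiv g+1\pmod 2$; see \cite{GH81}. Curves of genus at most one are not regarded as hyperelliptic.

For conics, Curto and Fialkow \cite{CF02,CF04,CF05} solved the TMP by means of their flat extension theorem \cite{CF96}, and Fialkow \cite{Fia11} did the same for $y=x^3$. Zalar \cite{Zal22} reduced the curves $xy=1$ and $x^2y=1$ to strong Hamburger problems and described their minimal measures. A main point of that work is that the atoms can be kept away from the two points at infinity without increasing their number. In arbitrary genus, di Dio and Kummer \cite[Theorem 4.8]{DK21} proved that $\cC_k(K)$ is $qk/2$ or $qk/2+1$ if $K$ is compact and $k$ is large and even. Baldi, Blekherman and Sinn \cite{BBS} decided between the two values in genus one: the projective Carath\'eodory number takes the larger value exactly when $Y$ is disconnected. They applied this to affine cubics and asked whether their method extends to higher genus. A constructive treatment of Weierstrass cubics is in \cite{BZ}. For odd $k$ and plane curves, Riener and Turatti \cite{RT}, building on \cite{RS18}, proved that $\cC_k(K)\leq\lfloor qk/2\rfloor+1+2t$. Concerning solvability, Kummer and Zalar \cite{KZ} showed that in genus one the closed moment cone is a spectrahedron, that is, it is defined by a linear matrix inequality in the given moments.

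In this article we compute $\cC_k(K)$ in every genus for large $k$. One definition is needed. If $X$ is dividing, orient $Y$ as the boundary of one half of $X\setminus Y$, and let $\varepsilon_P$ be the evaluation of real holomorphic differentials on a positive tangent vector at $P\in Y$. We call $s\in S$ \textbf{rigid} if $\varepsilon_s$ is not a nonnegative combination of at most $g-1$ of the functionals $\varepsilon_P$, $P\in K$. This notion does not involve $k$. Our main result, Theorem \ref{main}, applies if $t=0$, and also if $k$ is even and $X$ is not hyperelliptic. It gives
$$
\cC_k(K)=\begin{cases}
qk/2+1,&\text{if }r=g+1,\\
qk/2+1,&\text{if }r=g\text{ and }t\geq2,\\
qk/2+1,&\text{if }r=g-1,\ X\text{ is dividing and some }s\in S\text{ is rigid},\\
qk/2,&\text{otherwise.}
\end{cases}
$$
Smooth plane curves are never hyperelliptic, so all of them are covered. The third case does occur. For a quartic with two nested ovals it means that the line at infinity passes through an extreme point of the convex hull of the outer oval. We also prove that $\cC_k(K)=(qk+t)/2$ for large odd $k$ if $t\geq1$ and $X$ is transversal to the hyperplane at infinity along $S$, and that the theorem of Kummer and Zalar fails for every curve of genus $g\geq2$.

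We do not treat singular curves. For hyperelliptic curves with $t>0$ and even $k$ we prove the first three lines of the formula, while in the remaining case we only show that one of the two values is taken.

The method differs from that of \cite{BBS}. The representing measures with few atoms are linked with a sphere inside the space of all measures with few atoms. The connectivity of this space is governed by $r$, and this forces a lower bound on the dimension of the set of representing measures. Clifford's theorem gives an upper bound for those with an atom at infinity. The exceptional cases arise where the two bounds meet.

\subsection{Reader's Guide}
Section \ref{S2} collects what we need about real line bundles and spaces of atomic measures. Section \ref{S3} contains Theorem \ref{main}. After parametrizing representing measures in Subsection \ref{pick}, we prove the lower bounds in Subsection \ref{lower} and the upper bounds in Subsection \ref{upper}, and we then specialize to quartics (Corollary \ref{quartic}). Odd degrees are the subject of Section \ref{S4}, and matrix inequalities that of Section \ref{S5}.

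\section{Preliminaries}\label{S2}

From now on measures are finitely atomic, and positive unless they are called signed. We write $\mu(P)$ for the density of $\mu$ at $P$ and $|\mu|$ for its number of atoms. Line bundles are written additively, a divisor also stands for its line bundle, and finite subsets of $X$ are identified with reduced divisors. The canonical bundle is $\omega$ and the Jacobian is $J$. Sections of real bundles are real unless we say otherwise. The ambient dimension plays no further role, so the letter $n$ is free.

A real line bundle $N$ is \textbf{oriented} if an orientation of $N(\RR)\to Y$ is chosen. This is possible if and only if $N$ has even degree on each component of $Y$. Sums and differences of oriented bundles are oriented. A bundle $2L$ with $L$ real is oriented by its squares, and the bundle $p+\bar p$, $p\notin Y$, by its canonical section.

\begin{proposition}\label{zeros}
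Let $N$ be an oriented line bundle of degree $2d$.
\begin{enumerate}[(1)]
\item $N$ has a rational section that is regular and positive on $Y$, and $N\cong2L$ as oriented bundles for some real $L$.
\item Let $I\subset Y$ be a nonempty open arc. If $d$ exceeds a bound depending only on $X$ and $I$, then $N$ has a nonnegative section with divisor $2D$, where $D$ consists of $d$ distinct points of $I$.
\end{enumerate}
\end{proposition}

Part (1) is essentially due to Hanselka (see \cite[Section 2]{KZ}), and (2) is a variant of \cite[Theorem 2.7]{Sch00}.

\begin{proof}
The set $Y$ lies in a real affine open subset of $X$, so the Stone--Weierstrass theorem gives a rational section $\sigma$ that is regular and positive on $Y$. Its divisor is $Z+\bar Z$ with $\deg Z=d$. Fix $P_0\in I$. Since $J(\CC)$ is divisible, $Z-dP_0=2G+\divv u$ for a complex divisor $G$ and a complex rational function $u$. The section $\sigma/(u\bar u)$ is nonnegative and has divisor $2L$, where $L=dP_0+G+\bar G$. This proves (1).

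For (2) it suffices to find a reduced $D\subset I$ equivalent to $L$, and we may assume $g\geq1$. As $J(\CC)$ is connected, $G+\bar G$ lies in the identity component $J^0$ of $J(\RR)$, a torus of dimension $g$. Choose subarcs of $I$ such that the Abel--Jacobi sum $U=I_1\times\dots\times I_g\to J^0$, based at $P_0$, is a local diffeomorphism. Write $d=ag+b$ with $0\leq b<g$. The image of $U$ contains a ball, so for large $a$ the sum $U^a\times I^b\to J^0$ is a surjective submersion. For $a\geq3$ it is also a submersion on each hypersurface on which two coordinates agree. Hence no fibre is contained in the union of these hypersurfaces.
\end{proof}

Dividing by a section as in (1), we regard $V=H^0(N)$ as a space of functions on $Y$. A different choice only rescales the densities of measures. We call $\ell\in V^*$ \textbf{strictly positive} if $\ell(f)>0$ for all nonzero $f\geq0$ in $V$. The following standard facts will be used repeatedly.
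\begin{enumerate}[(P1)]
\item A nonzero $f\geq0$ in $V$ has at most $d$ zeros on $Y$. So if $\ell$ is not strictly positive, each of its representing measures has at most $d$ atoms. The strictly positive functionals form the interior of the cone generated by the evaluations at points of $K$, because $K$ is dense in $Y$. In particular they have $K$--representing measures.
\item (Riemann--Roch.) Let $\deg N>2g-2$ and let $D$ be an effective divisor supported on $Y$. The linear relations among the functionals $f\mapsto f^{(i)}(P)$, $0\leq i<\operatorname{mult}_PD$, on $V$ form a space of dimension $h^0(\omega-N+D)$. We call them the \textbf{relations of $D$}.
\item (Serre duality.) Let $M$ be a real line bundle. Linear forms on the fibres of $M$ at finitely many points $P\in Y$ sum to zero on $H^0(M)$ if and only if they equal $u\mapsto\Res_P(u\xi)$ for a rational section $\xi$ of $\omega-M$ with at most simple poles at these points and no other poles.
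\item If a finite dimensional space $W$ of functions on a set has no nonzero nonnegative element, then the evaluations at some finite subset $Z$ generate $W^*$ as a cone. Every finite set containing $Z$ is then the support of a measure annihilating $W$.
\end{enumerate}

The next proposition produces a moment problem whose solutions must meet every component of $Y$.

\begin{proposition}\label{harmonic}
There is an oriented line bundle $R$ of degree $2g-2$ with the following properties.
\begin{enumerate}[(1)]
\item $R$ has no nonzero nonnegative section.
\item For each component $Y_i$ of $Y$, some section of $R$ is positive on $Y\setminus Y_i$. Hence every nonzero measure annihilating $H^0(R)$ has at least $r$ atoms.
\item For $p\notin Y$, the bundle $R+p+\bar p$ has a section that is positive on $Y$.
\item $R\cong\omega$ if and only if $X$ is dividing. In that case the orientation of $R$ is the one given by orienting $Y$ as the boundary of a half of $X\setminus Y$.
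\end{enumerate}
\end{proposition}

\begin{proof}
The complex local sections of $R$ are the holomorphic $1$--forms $\theta$, defined off $Y$, such that in each real local coordinate $z=x+iy$ we have $\sgn(y)\theta=a(z)\,dz$ with $a$ holomorphic across $Y$. Thus $R$ is $\omega$ twisted by a bundle with transition functions $\pm1$. The real structure is $\theta\mapsto-\overline{c^*\theta}$, where $c$ is the conjugation of $X$. For a real section, $a(x)|dx|$ is a real density on $Y$ that does not depend on the coordinate. This orients $R$. Stokes' theorem on $X$ cut along $Y$ gives $2\int_Ya(x)|dx|=0$ for global sections, which proves (1).

Let $h$ be a continuous $c$--invariant real function that is harmonic off $Y$ and locally constant on $Y$. By the reflection principle $2i\partial h$ is a real section of $R$, and $a$ is the inward normal derivative of $h$. For (2) we may assume $r\geq2$. Take $h=1$ on $Y_i$ and $h=0$ on $Y\setminus Y_i$. Each component of $X\setminus Y$ is adjacent to all of $Y$, so $h>0$ off $Y$, and Hopf's lemma gives $a>0$ on $Y\setminus Y_i$. For (3) use in the same way the sum of the Green functions of $X\setminus Y$ with poles $p$ and $\bar p$.

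Finally, an isomorphism $\omega\cong R$ is a nowhere vanishing holomorphic function on $X\setminus Y$ that changes sign across $Y$. Its square is constant, so it exists exactly when $X$ is dividing, and it can then be taken to be $\pm1$ on the two halves.
\end{proof}

Let $B_n$ be the space of probability measures on $Y$ with at most $n$ atoms, with the weak topology; $B_0=\emptyset$. Moments of high degree embed $B_n$ as a compact semialgebraic set. These are the barycenter spaces of $Y$; see \cite{KK11} for their homology in general. We give a direct proof of the estimates we need. All homology has coefficients in $\ZZ/2$.

\begin{proposition}\label{bary}
\begin{enumerate}[(1)]
\item $\rH_j(B_n)=0$ for $j<2n-\min(r,n+1)$.
\item If $\mu\in B_n$ has $n-e$ atoms, then $H_j(B_n,B_n\setminus\mu)=0$ for $j<2n-\min(r,e+1)$.
\item If $T\subset B_n$ has at most one point, then $\rH_j(B_n\setminus T)=0$ for $j<2n-r$. If $T$ is homeomorphic to a compact subset of $\RR$, the same holds for $j<2n-r-1$.
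\end{enumerate}
\end{proposition}

\begin{proof}
Probability measures with exactly $l$ atoms on a circle correspond bijectively to their Verblunsky coefficients $\alpha_0,\dots,\alpha_{l-1}\in\CC$, where $|\alpha_i|<1$ for $i<l-1$ and $|\alpha_{l-1}|=1$. The coefficient $\alpha_i$ is continuous on the measures with more than $i$ atoms \cite[Chapters 1 and 2]{Sim05}. With $\rho_i=(1-|\alpha_i|^2)^{1/2}$, assign to such a measure the unit vector
$$(\alpha_0,\ \rho_0\alpha_1,\ \dots,\ \rho_0\cdots\rho_{l-2}\alpha_{l-1},\ 0,\ 0,\dots).$$
It has \emph{length} $l$, meaning that its last nonzero entry is in position $l$, and each unit vector of length $l$ arises exactly once. The assignment is continuous also where the number of atoms drops to $l$, since the entries after position $l$ have total norm $\rho_0\cdots\rho_{l-1}$. Do this on each component of $Y$ and multiply by the square root of its mass. By compactness, this identifies $B_n$ with the set of $r$--tuples of vectors of total norm one whose lengths sum to at most $n$.

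(1) Let $n\geq1$. Fixing the lengths, we see that $B_{n+1}\setminus B_n$ is a disjoint union of manifolds of dimension $2n+1$, each homotopy equivalent to a torus of dimension at most $\min(r,n+1)$. By Poincar\'e duality, $H^{j+1}(B_{n+1},B_n)\cong H_{2n-j}(B_{n+1}\setminus B_n)=0$ in the stated range. So $\rH^j(B_{n+1})\to\rH^j(B_n)$ is onto. This map is also zero, because $(1-\tau)\mu+\tau\delta_P$ contracts $B_n$ inside $B_{n+1}$.

(2) Let $\mu$ have lengths $l_1,\dots,l_r$, with sum $l=n-e$. Consider the tuples whose lengths sum to at most $e$ after the first $l_i$ entries of the $i$--th vector are deleted, for all $i$. They form a subset $B'\subseteq B_n$ that contains a neighbourhood of $\mu$ and equals the join $S^{2l-1}*B_e$, with $\mu$ in the sphere $S^{2l-1}$. Thus $B'$ is a suspension with pole $\mu$, and $B'\setminus\mu$ is contractible. Hence
$$\rH_{j-2l}(B_e)\cong\rH_j(B')\cong H_j(B_n,B_n\setminus\mu),$$
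and (2) follows from (1).

(3) The last isomorphism factors through $\rH_j(B_n)$, so $\rH_j(B_n)\to H_j(B_n,B_n\setminus\mu)$ is onto for all $j$. Together with (1) this gives the first statement. For the second we bisect, as in \cite[Proposition 2B.1]{Hat02}. Cut $T$ into closed halves $T_1,T_2$ with at most one common point. By the first statement and the Mayer--Vietoris sequence, a nonzero class in $\rH_j(B_n\setminus T)$ stays nonzero in the complement of $T_1$ or of $T_2$. Repeating this gives nested sets shrinking to a point. The class bounds a compact chain in the complement of that point, hence in the complement of one of the nested sets, a contradiction.
\end{proof}

\begin{proposition}\label{remove}
Let $F'\subseteq F$ be closed semialgebraic subsets of $B_n$ and let $j\geq1$. Suppose that for each $e$ the set of measures in $F\setminus F'$ with $n-e$ atoms is empty or has dimension less than $2n-j-\min(r,e+1)$. Then $\rH_{j-1}(B_n\setminus F)\to\rH_{j-1}(B_n\setminus F')$ is injective.
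\end{proposition}

\begin{proof}
Triangulate $B_n$ compatibly with $F$, $F'$ and all $B_{n-e}$ \cite[Theorem 9.2.1]{BCR98}. Add the open simplices of $F\setminus F'$ to $B_n\setminus F$ one at a time, in order of decreasing dimension. When a simplex $\sigma$ has been added, the resulting open set $O$ contains the open star of $\sigma$, which is the product of $\sigma$ and an open cone. By excision and Proposition \ref{bary}(2),
$$H_j(O,O\setminus\sigma)\cong H_{j+\dim\sigma}(B_n,B_n\setminus\mu)=0\qquad(\mu\in\sigma).$$
So every step is injective on $\rH_{j-1}$.
\end{proof}

\section{The TMP of even degree and the TMP on compact curves}\label{S3}

This section determines the Carath\'eodory number when $k$ is even or $K$ is compact, and then works out the answer for plane quartics.

\begin{theorem}\label{main}
Let $k$ be even or $t=0$, and put $d=qk/2$. For all sufficiently large $k$ we have $\cC_k(K)\in\{d,d+1\}$, and each of the following conditions implies $\cC_k(K)=d+1$:
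\begin{enumerate}[(a)]
\item\label{ca} $r=g+1$.
\item\label{cb} $r=g$ and $t\geq2$.
\item\label{cc} $r=g-1$, the curve $X$ is dividing, and some point of $S$ is rigid.
\end{enumerate}
If none of them holds, and $t=0$ or $X$ is not hyperelliptic, then $\cC_k(K)=d$.

Moreover, the upper bounds in these statements hold as soon as $d\geq2g+1$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item How large $k$ must be for the lower bounds depends on Proposition \ref{zeros}(2). Thresholds of this kind cannot in general be bounded in terms of the topology of $X$ \cite{BKP}.
\item For large even $k$ the moment matrix has rank at most $d-g+1$, and a flat extension yields a measure with that rank as its number of atoms. So the equivalence between representing measures and flat extensions, proved for $xy=1$ in \cite{Zal22} and for connected cubics with $t=1$ in \cite{BBS}, fails in large degree for every other smooth plane curve of degree at least three.
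\end{enumerate}
\end{remark}

Let $H_\infty$ be the divisor of $X$ at infinity and $N=kH_\infty$. Polynomials of degree at most $k$ restrict to sections of $N$, and for large $k$ they give all of $V=H^0(N)$. Every real point has even multiplicity in $kH_\infty$, so the sign of functions on $K$ orients $N$, and $\deg N=2d$. It therefore suffices to prove the bounds for functionals on $V$. We assume $d\geq2g+1$, so that $\dim V=2d-g+1$, and we write $N=2L$. Since $L$ is base point free, $V$ contains a section that is positive on $Y$. We divide by this section, so that $1\in V$.

\subsection{A parametrization of representing measures}\label{pick}

We need an analogue on $X$ of Nevanlinna's parametrization. Fix an orientation of $Y$, which orients $\omega$, and an oriented bundle $Q$ of degree zero. The residue of a rational section of $\pm Q$ at a simple real pole then has a well defined sign. A \textbf{Pick section} is a rational section of $Q$ that has at least one pole, and all of whose poles are real and simple with negative residues.

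A Pick section $\chi$ changes sign between cyclically consecutive poles on each component of $Y$, and it has as many zeros as poles. So its zeros are real and simple, and $1/\chi$ has positive residues. By the same argument, if a rational section $\xi$ of $-Q$ has a pole, and all its poles are real and simple with positive residues, then $1/\xi$ is a Pick section.

Let $\varphi$ be a Pick section with set of poles $D$, and suppose that $N\cong\omega+Q+2D$ as oriented bundles. Then $|D|=d-g+1$. View $f\in V$ as a rational section of $\omega+Q$ with at most double poles on $D$; the symbol $f(P)$ still denotes its value as a function on $Y$. For a Pick section $\chi$ whose poles include $D$, define positive measures $\mu_\varphi$ on $D$ and $\lambda_\chi$ on the zeros of $\chi$ by
$$\mu_\varphi(P)f(P)=-\Res_P(f/\varphi),\qquad\lambda_\chi(P)f(P)=\Res_P(f/\chi).$$

\begin{proposition}\label{param}
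Let $s\in D$, $w\geq0$ and $\mu=\mu_\varphi+w\delta_s$. For $\chi$ as above put $\psi=\chi-\varphi$ and
\begin{equation}\label{nuchi}
\nu_\chi=\lambda_\chi+w\delta_s+\sum_{P\in D}(\psi/\chi)(P)\,\mu_\varphi(P)\,\delta_P.
\end{equation}
The signed measure $\nu_\chi$ agrees with $\mu$ on $V$, and every measure $\nu\neq\mu$ on $Y$ that agrees with $\mu$ on $V$ is of this form. Moreover:
\begin{enumerate}[(i)]
\item If $w=0$, then $\nu_\chi\geq0$ if and only if all poles of $\psi$ have negative residues.
\item If $w>0$, then $\nu_\chi\geq0$ and $\nu_\chi(s)=0$ if and only if $(\psi/\chi)(s)=-w/\mu_\varphi(s)$ and all poles of $\psi$ other than $s$ have negative residues. The residue of $\psi$ at $s$ is then positive.
\end{enumerate}
In both cases, if $Z$ is the set of poles of $\psi$ with negative residues, then the atoms of $\nu_\chi$ are the zeros of $\chi$ and the points of $Z\cap D$, and
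\begin{equation}\label{count}
|\nu_\chi|=d-g+1+|Z|.
\end{equation}
\end{proposition}

\begin{proof}
For $P\in D$ we have $\Res_P(f/\chi)=-(\varphi/\chi)(P)\mu_\varphi(P)f(P)$. Hence $(\nu_\chi-\mu)(P)f(P)=\Res_P(f/\chi)$ at every point $P$, and the residue theorem shows that $\nu_\chi-\mu$ annihilates $V$.

Conversely, (P3) applied to $\nu-\mu$ gives a nonzero rational section $\xi$ of $\omega-N=-Q-2D$. As a section of $-Q$ it vanishes on $D$, so it has a pole. Its poles are the atoms of $\nu$ outside $D$, and they are simple with positive residues. Thus $\chi=1/\xi$ is a Pick section whose poles include $D$, and $\nu=\nu_\chi$.

The remaining statements are read off from \eqref{nuchi}, because $\chi$ has negative residues and has $|D|+|Z\setminus D|$ zeros.
\end{proof}

The measures $\mu_\varphi$ and $\nu_\varphi=\lambda_\varphi$ (for $w=0$) represent the same functional and together have $2(d-g+1)>d$ atoms. By (P1) this functional is strictly positive, and hence so is that of $\mu_\varphi+w\delta_s$.

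\subsection{Proof of the lower bounds in Theorem \ref{main}}\label{lower}

Let $d$ be large. By Proposition \ref{zeros}, some $f\geq0$ in $V$ has exactly $d$ zeros, all in $K$. The evaluations at these points are independent by (P2). So their sum has only one representing measure, and $\cC_k(K)\geq d$.

\medskip\noindent\textbf{Case \ref{ca}.}
Fix $p\notin Y$. Proposition \ref{zeros} gives a nonnegative section $\sigma$ of $N-R-p-\bar p$ with divisor $2D$, where $D\subset K$ is reduced of degree $d-g$. Thus $\sigma H^0(R+p+\bar p)\subseteq V$. By Proposition \ref{harmonic}(1) and (P4) there is a nonzero measure $\lambda$ on $K\setminus D$ such that $\sigma\lambda$ annihilates $H^0(R)$. Put $\mu=\sum_{P\in D}\delta_P$.

Suppose that for every $\epsilon>0$ some measure $\nu_\epsilon=\sum_ia_i\delta_{x_i}$ with at most $d$ atoms agrees with $\mu+\epsilon\lambda$ on $V$. The measures $\rho_\epsilon=\sigma\nu_\epsilon/\epsilon$ agree with $\sigma\lambda$ on $H^0(R+p+\bar p)$, which contains a positive section. So their masses are bounded above and away from zero. Let $\epsilon\to0$ along a sequence on which the number of atoms is constant and $a_i$, $x_i$ and $\rho_\epsilon$ converge. The limit $\rho$ of $\rho_\epsilon$ is nonzero and annihilates $H^0(R)$. The limit of $\nu_\epsilon$ is supported on $D$, so it equals $\mu$. In particular each $P\in D$ is the limit of some $x_i$.

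Suppose that $P\in D$ is the limit of exactly one $x_i$. Then $a_i\to1$. Since $\deg(N-2D)=2g$, (P2) gives $f\in V$ with a simple zero at $P$ that vanishes at least twice at the other points of $D$. At the atoms other than $x_i$ we have $|f|\leq C\sigma$ with $C$ fixed. Hence $a_if(x_i)=O(\epsilon)$, so $\sigma(x_i)=O(\epsilon^2)$, and $P$ is not an atom of $\rho$.

If $P$ is the limit of several $x_i$, they produce at most one atom of $\rho$. Thus at least one atom is lost at every point of $D$, and $|\rho|\leq g<r$. This contradicts Proposition \ref{harmonic}(2).

\medskip\noindent\textbf{Case \ref{cb}.}
Let $s_1\neq s_2$ be in $S$. Orient $Y$ arbitrarily and put $Q=\omega-R$. Since $r=g$, the curve is not dividing, so $Q$ is nontrivial. No nonzero element of $H^0(R+s_2)$ is nonnegative on $Y\setminus\{s_2\}$: either it changes sign at a simple pole, or Proposition \ref{harmonic}(1) applies. Choose a finite set $Z_0\subset Y\setminus\{s_2\}$ as in (P4) for this space, with $s_1\in Z_0$.

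Apply Proposition \ref{zeros} to $N-\omega-Q-2Z_0$ and an arc missing $Z_0\cup\{s_2\}$. We obtain a reduced $D$ with $Z_0\subseteq D\subset Y\setminus\{s_2\}$ and $N\cong\omega+Q+2D$. Some measure with support $D$ annihilates $H^0(R+s_2)$. By (P3) there is a Pick section $\varphi$ with set of poles $D$ and $\varphi(s_2)=0$.

The functional of $\mu_\varphi$ is strictly positive, so it has a $K$--representing measure. Let $\nu$ be any such measure. It differs from $\mu_\varphi$, which has the atom $s_1$, and from $\nu_\varphi$, which has the atom $s_2$. So $\nu=\nu_\chi$ with $w=0$ and $\psi\neq0$. As $Q$ is nontrivial of degree zero, $\psi$ has a pole. By Proposition \ref{param}(i), the residues of $-\psi$ form a nonzero positive measure, and by (P3) it annihilates $H^0(R)$. Hence $|Z|\geq r=g$, and \eqref{count} gives $|\nu|\geq d+1$.

\medskip\noindent\textbf{Case \ref{cc}.}
Let $s\in S$ be rigid. Orient $Y$ as the boundary of a half of $X\setminus Y$, so that $R=\omega$, and let $Q$ be trivial. As in the previous case we find a reduced $D$ with $S\subseteq D\subset Y$ and $N\cong\omega+2D$, and a Pick function $\varphi$ with set of poles $D$.

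The functional of $\mu_\varphi+\delta_s$ has a $K$--representing measure, and each such measure is some $\nu_\chi$ as in Proposition \ref{param}(ii). Since $S\subseteq D$ and the points of $Z\cap D$ are atoms, we have $Z\subset K$. The residue theorem, applied to $\psi$ times a holomorphic differential, expresses $\varepsilon_s$ as a positive combination of the $\varepsilon_P$, $P\in Z$. By rigidity $|Z|\geq g$, so $|\nu_\chi|\geq d+1$. \qed

\subsection{Proof of the upper bounds in Theorem \ref{main}}\label{upper}

Let $n\in\{d,d+1\}$, and suppose that $\ell\in V^*$ has a $K$--representing measure but none with at most $n$ atoms. By (P1), $\ell$ is strictly positive. Normalize it by $\ell(1)=1$. Let $F\subseteq B_n$ be the closed semialgebraic set of measures that represent $\ell$, and let $F_e$ consist of those with exactly $d-e$ atoms. By assumption,
\begin{equation}\label{hit}
\text{every measure in $F$ has an atom in $S$.}
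\end{equation}

\noindent\textbf{Claim 1.} $\rH_{2d-g-1}(B_n\setminus F)\neq0$.

\smallskip
The convex hull $\Pi\subset V^*$ of the evaluations at points of $Y$ is a convex body of dimension $2d-g$, with $\ell$ in its relative interior. Let $\Phi\colon B_n\to\Pi$ be the moment map and $\Sigma=\Phi^{-1}(\partial\Pi)$. A point of $\partial\Pi$ annihilates some nonzero $f\geq0$, so all its representing measures are supported on one set of at most $d$ points. The fibres of $\Sigma\to\partial\Pi$ are therefore nonempty convex polytopes. Both spaces are compact and semialgebraic, so by the Vietoris--Begle theorem \cite[Section 6.9]{Spa66} this map is an isomorphism on homology. It factors as
$$\Sigma\subseteq B_n\setminus F\longrightarrow\Pi\setminus\{\ell\}\longrightarrow\partial\Pi,$$
where the last map is the radial projection. Since $\partial\Pi$ is a sphere of dimension $2d-g-1$, the claim follows.

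\medskip\noindent\textbf{Claim 2.} $F=F_0\cup\dots\cup F_{g-1}$, and $\dim F_e\leq g-1-e$.

\smallskip
Let $\mu=\sum w_i\delta_{x_i}\in F$ have support $D$. A tangent vector $(\dot w_i,\dot x_i)$ lies in the kernel of the differential of the moment map if and only if
$$\sum_i\big(\dot w_if(x_i)+w_i\dot x_if'(x_i)\big)=0\qquad(f\in V).$$
So this kernel is the space of relations of $2D$. The vectors that do not move a given atom $s$ are the relations of $2D-s$.

If $|D|=d+1$, then $H^0(N-2D)=0$, so the moment map is a submersion at $\mu$. By (P2) its fibre has dimension $g+1$, and the tangent vectors fixing a given atom form a subspace of dimension $g$. We can thus move all atoms off $S$, contrary to \eqref{hit}. If $|D|\leq d-g$, a nonzero section of $L$ vanishes on $D$, and its square contradicts strict positivity.

Now let $0\leq e\leq g-1$, $F_e\neq\emptyset$, and put $m=g-1-e$. By \eqref{hit}, $F_e$ contains a connected smooth semialgebraic manifold $G$ of dimension $\dim F_e$ whose members share an atom $s\in S$. For each $\mu\in G$, (P2) and Clifford's theorem give
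\begin{equation}\label{cliff}
\dim G\leq h^0(\Delta_\mu)\leq m,\qquad\text{where }\Delta_\mu=\omega-N+2D-s,\quad\deg\Delta_\mu=2m-1.
\end{equation}
This proves the claim.

\medskip
If $n=d+1$, then $\dim F_e<g+2-\min(r,e+2)$ by Claim 2. So Proposition \ref{remove} applies with $j=2d-g$ and $F'=\emptyset$. Since $\rH_{2d-g-1}(B_{d+1})=0$, this contradicts Claim 1. Hence $\cC_k(K)\leq d+1$ in all cases.

From now on let $n=d$ and assume that none of \ref{ca}--\ref{cc} holds. In particular $r\leq g$, and so $\rH_{2d-g-1}(B_d)=0$. If $t=0$, then $F$ is empty, which contradicts Claim 1. \emph{This completes the proof for compact curves.}

It remains to treat $t\geq1$ with $X$ not hyperelliptic, so that $g=1$ or $g\geq3$. We use the correspondence between secant spaces and line subbundles of rank two bundles from \cite{LN83}. By Serre duality $\ell$ is a class in $H^1(\omega-2L)$, and it defines a real extension
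$$0\longrightarrow\omega-L\longrightarrow E\longrightarrow L\longrightarrow0.$$
The connecting map $H^0(L)\to H^1(\omega-L)=H^0(L)^*$ is, up to sign, the moment matrix $(u,v)\mapsto\ell(uv)$, which is positive definite. Hence
\begin{equation}\label{noH}
H^0(E)=0,\quad\text{and no complex line bundle of degree $\geq g$ maps nontrivially to $E$.}
\end{equation}

For an effective divisor $D$ of degree at most $d$, the inclusion $L-D\to L$ lifts to $E$ if and only if $\ell$ annihilates $H^0(N-D)$. The lift is unique, because $\deg(\omega-L)<0\leq\deg(L-D)$. If $D$ is the support of $\mu\in F_e$, the lift vanishes nowhere. Indeed, a zero $P$ would lie in $D$, and $\ell$ would annihilate $H^0(N-D+P)$, although $\mu(P)>0$ and the evaluations on $D$ are independent. So $\mu$ gives a line subbundle $A_\mu\cong L-D$ of $E$ of degree $e$. It determines $D$, and therefore $\mu$.

For $s\in S$ let $E_s$ be the kernel of the map from $E$ onto the fibre of $L$ at $s$. It has determinant $\omega-s$. The point $s$ is an atom of $\mu$ if and only if $A_\mu\subset E_s$, and then $\Delta_\mu=\omega-s-2A_\mu$.

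\medskip\noindent\textbf{Claim 3.} Distinct measures in $F_{g-1}$ have no common atom, and $\dim F_e\leq g-2-e$ for $e\leq g-3$.

\smallskip
The bundle $E_s$ has degree $2g-3$, so it cannot contain two distinct line subbundles of degree $g-1$. This is the first assertion.

Suppose that the second fails, and take $G$ and $s$ as in Claim 2 with $\dim G=m\geq2$. By \eqref{cliff} and Riemann--Roch, for $\mu\in G$ we have
$$h^0(\Delta_\mu)=m,\qquad h^0(2A_\mu+s)=e+1,\qquad\deg(2A_\mu+s)=2e+1.$$
We first show that only finitely many classes $A_\mu$ occur. Martens' theorem \cite[Chapter IV, (5.1)]{ACGH85} implies that a nonhyperelliptic curve has only finitely many line bundles of degree $2a+1\leq g-1$ with at least $a+1\geq2$ independent sections. If $e\geq1$, this applies to $\Delta_\mu$ or to $2A_\mu+s$, since their degrees sum to $2g-2$.

If $e=0$, then $A_\mu$ lies in the preimage $\Gamma$ of the Abel--Jacobi curve $\{P-s\colon P\in X\}$ under multiplication by $2$ on $J$. This is an \'etale cover of $X$. It is connected, because $\pi_1(X)\to\pi_1(J)$ is onto, and so it is an irreducible curve. The set of $A\in\Gamma$ with $\Hom(A,E)\neq0$ is Zariski closed, and by \eqref{noH} it misses the trivial bundle, which lies in $\Gamma$. So it is finite.

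Thus $A_\mu\cong A$ is constant on $G$. The supports form an $m$--dimensional family in the linear system defined by $\Hom(A,E_s)$. Hence $E'=E_s\otimes A^{-1}$ has a complex space of sections $W$ of dimension $m+1$, whereas $h^0(\det E')=m$. The decomposable vectors in $\bigwedge^2W$ form a cone of dimension $2m-1>m$, so a nonzero one maps to zero in $H^0(\det E')$. This gives a line subbundle $M\subset E'$ with $h^0(M)\geq2$.

By \eqref{noH} we have $1\leq\deg M\leq m$, so the degrees of $M$ and $E'/M$ both lie between $1$ and $2g-3$. On a nonhyperelliptic curve, a line bundle of degree $b$ in this range has $h^0\leq(b+1)/2$, by Clifford's theorem. Therefore
$$m+1\leq h^0(M)+h^0(E'/M)\leq\frac{2m+1}{2},$$
a contradiction.

\medskip\noindent\textbf{Claim 4.} Let $g\geq3$, $r\geq g-1$ and $\dim F_{g-2}=1$. Then there is a semialgebraic set $T\subseteq F$, homeomorphic to a compact subset of $\RR$, such that $F_{g-2}\setminus T$ is finite and $T$ contains two distinct measures of $F_{g-1}$.

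\smallskip
Let $G\subseteq F_{g-2}$ be any connected smooth semialgebraic curve whose members share an atom $s\in S$. By \eqref{cliff}, each $\Delta_\mu$ is the class of a point $p_\mu$. For distinct $\mu,\mu'\in G$, the determinant of $A_\mu\oplus A_{\mu'}\to E_s$ vanishes at a single point $p$, and $2p\sim p_\mu+p_{\mu'}$. As $X$ is not hyperelliptic, $p=p_\mu=p_{\mu'}$. Comparing $p\sim\omega-s-A_\mu-A_{\mu'}$ with $p\sim\Delta_\mu$ gives $A_\mu\cong A_{\mu'}$. Call this class $A$.

Some nonzero combination of the two maps $A\to E_s$ vanishes at $p$ and so extends to $A+p$. Comparing degrees, we get
\begin{equation}\label{split}
E_s\cong A\oplus(A+p).
\end{equation}

\emph{Step 1: $p\neq s$.} Suppose $p=s$. By (P2) the relations of $2D-s$ and those of $2D-2s$ both form a space of dimension one. So they coincide, and the density $w$ at $s$ is constant on $G$. Take distinct members $\mu'+w\delta_s$ and $\mu''+w\delta_s$ of $G$, and let $D'$ be the support of $\mu'$. Then $|\mu'|=|\mu''|=d-g+1$ and $N\cong\omega+2D'$. Orient $Y$ so that this isomorphism is oriented.

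By (P3), $\mu''-\mu'$ gives a nonzero rational function $\xi$ that vanishes on $D'$ and has simple poles, with positive residues, at the atoms of $\mu''$ outside $D'$, and no other poles. Counting zeros and poles shows that $\mu''$ has no atom in $D'$ and that $\xi$ has no further zeros. So $\varphi'=1/\xi$ is a Pick function with $\mu_{\varphi'}=\mu'$.

For every real $c$ the function $\varphi'-c$ is a Pick function too. Hence $\varphi'$ takes real values only on $Y$, where it is increasing. Thus $X$ is dividing, and $Y$ is oriented as the boundary of $\{\operatorname{Im}\varphi'>0\}$. By parity $r=g-1$. As \ref{cc} fails, $s$ is not rigid. By (P3) there is then a rational function $\psi_0$ with a simple pole of positive residue at $s$ and at most $g-1$ other poles, all simple, in $K$, and with negative residues.

The function $\varphi=-1/(\varphi'-\varphi'(s))$ is a Pick function whose set of poles $D_1$ contains $s$. Multiplication by $\varphi^2$ identifies $\omega+2D'$ with $\omega+2D_1$. For $f\in H^0(\omega+2D')$,
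$$-\sum_{P\in D_1}\Res_P(f\varphi^2/\varphi)=\sum_{P\in D'}\Res_P(f\varphi)=-\sum_{P\in D'}\Res_P(f/\varphi').$$
So $\mu_\varphi+w\delta_s$ represents $\ell$.

Put $\psi=a\psi_0+b$ and $\chi=\varphi+\psi$. As $a$ increases from $0$ to the value at which the residues at $s$ cancel, $(\psi/\chi)(s)$ decreases from $0$ to $-\infty$. Choose $a$ in this range with $(\psi/\chi)(s)=-w/\mu_\varphi(s)$, and choose $b\in\RR$ so that $\chi$ has no zero in $S$. Then $\chi$ is a Pick function whose poles include $D_1$. By Proposition \ref{param}, $\nu_\chi$ is a $K$--representing measure for $\ell$ with at most $d$ atoms. This contradicts \eqref{hit}.

\emph{Step 2: $A$ does not depend on $G$.} The map $E_s\to E$ has a one dimensional kernel in the fibre at $s$. By \eqref{noH} this kernel is not the fibre of the summand $A+p$ in \eqref{split}, since otherwise $A+p+s$ would map to $E$. As $p\neq s$, it is the fibre of the graph of a map $A\to A+p$. This graph extends to a map $A+s\to E$, and comparing degrees gives
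$$E\cong(A+s)\oplus(A+p).$$
The unordered pair of summands is determined by $E$. On a nonhyperelliptic curve of genus $g\geq 3$ a nonzero class $s-p$ determines $s$ and $p$. Hence $E$ determines $A$. It follows that the semialgebraic set $T_0=\{\mu\in F_{g-2}\colon A_\mu\cong A\}$ has finite complement in $F_{g-2}$. Let $T$ be the closure of $T_0$.

\emph{Step 3: the shape of $T$.} The space $\Hom(A,E)=\Hom(A,E_s)$ has dimension two, and any two independent elements are independent at a general point of $X$. Thus $T_0$ corresponds to a subset $\Lambda$ of the real projective line of this space. The set $\Lambda$ is open. Indeed, for $\alpha$ near a point of $\Lambda$, the divisor $D_\alpha$ of the composite $A\to E\to L$ is still reduced and contained in $Y$. Since $\ell$ annihilates $H^0(N-D_\alpha)$, it is a combination of the evaluations on $D_\alpha$, and the coefficients depend continuously on $\alpha$.

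View this composite as a section $\sigma_\alpha$ of $L-A-s$, and fix $u\in H^0(L+A+s)$ not vanishing at $s$. For $\alpha\in\Lambda$, the density at $s$ is
$$\ell(u\sigma_\alpha)\big/(u\sigma_\alpha)(s),$$
a quotient of two linear forms in $\alpha$. It is not constant, because $2D_\alpha-2s$ has no relations: $h^0(p-s)=0$. So it is negative on an open interval, and $\overline\Lambda$ is a proper closed subset of the circle $\PP^1(\RR)$.

Let $\mu_i\in T_0$ converge to $\mu$, and let the corresponding $\alpha_i$ converge to $\alpha$. The support of $\mu$ lies in $D_\alpha$, so $\alpha$ maps into $A_\mu$ by uniqueness of lifts. Hence $\mu$ and $\alpha$ determine each other, and by compactness $T$ is homeomorphic to $\overline\Lambda$. The nonempty open set $\Lambda$ is not dense, so it has at least two boundary points. At each of them $A_\mu$ is strictly larger than the image of $\alpha$, so $\mu\in F_{g-1}$. This proves Claim 4.

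\medskip
To finish, we apply Proposition \ref{remove} with $n=d$ and $j=2d-g$. Its hypothesis is that each nonempty $F_e\setminus F'$ satisfies
$$\dim(F_e\setminus F')<g-\min(r,e+1).$$
By Claim 3 this holds for $e\leq g-3$ and any $F'$. By Claim 2, $\dim F_{g-2}\leq1$ and $F_{g-1}$ is finite. We choose $F'$ as follows.
\begin{itemize}
\item If $r\leq g-2$, let $F'=\emptyset$.
\item If $r=g-1$, let $F'=\emptyset$ when $F_{g-2}$ is finite, and $F'=T$ otherwise.
\item If $r=g$, then $t=1$, because \ref{cb} fails. By \eqref{hit} and Claim 3, $F_{g-1}$ has at most one element. By Claim 4, $F_{g-2}$ is finite (it is empty if $g=1$). Let $F'=F_{g-1}$.
\end{itemize}
In each case the hypothesis holds, and $\rH_{2d-g-1}(B_d\setminus F')=0$ by Proposition \ref{bary}(3). So $\rH_{2d-g-1}(B_d\setminus F)=0$, contrary to Claim 1. Theorem \ref{main} is proved. \qed

\begin{remark}
That connectedness lowers the Carath\'eodory number goes back to Fenchel; see \cite{BK12} for topological refinements. Claim 1 and Proposition \ref{bary}(1) form a statement of the same kind, with the higher connectivity of $B_d$ in place of the connectedness of $Y$.
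\end{remark}

\subsection{The TMP on plane quartics}

\begin{corollary}\label{quartic}
Let $X$ be a smooth plane quartic with real points. For large $k$ we have $\cC_{2k}(K)=4k+1$ in the following cases, and $\cC_{2k}(K)=4k$ in all others:
\begin{enumerate}[(1)]
\item $Y$ has four ovals.
\item $Y$ has three ovals and at least two points at infinity.
\item $Y$ consists of two nested ovals, and some point at infinity is an extreme point of the convex hull of the outer oval, formed in an affine chart that contains $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $g=3$, the plane embedding is the canonical one, and a quartic with two ovals is dividing exactly when they are nested \cite{GH81}. We must identify the rigid points in this case. Let $O$ be the outer oval and $I$ the inner one.

The harmonic function equal to $1$ on one oval and $0$ on the other gives, as in the proof of Proposition \ref{harmonic}, a holomorphic differential that is positive on $O$ and negative on $I$. It defines a line missing $Y$. In the complementary chart, $\varepsilon_P$ is a positive multiple of $(1,P)$ for $P\in O$ and of $-(1,P)$ for $P\in I$. So $s$ is rigid if and only if there is no relation $\varepsilon_s=a\varepsilon_x+b\varepsilon_y$ with $a,b>0$ and $x,y\in K$.

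If $s\in I$, a general line through $s$ meets $I$ again in a point $x\in K$, and beyond $x$ it meets $O$ in a point $y\in K$. This gives such a relation.

Let $s\in O$. Then $x,y$ cannot both lie in $I$. If $x\in I$ and $y\in O$, then $y$ lies between $s$ and $x$, and their line meets $O$ at least three times and $I$ at least twice, which is impossible. So a relation exists if and only if $s$ lies strictly between two points of $O\cap K$. Extreme points are therefore rigid.

If $s$ is not extreme, it is interior to the convex hull, because no line is tangent to $X$ at three points. The directions from $s$ to $O\setminus\{s\}$ then form a connected set that lies in no closed half circle. This set contains infinitely many antipodal pairs, so $s$ is not rigid.
\end{proof}

\section{The TMP of odd degree and Gaussian quadrature}\label{S4}

Compact curves are covered by Theorem \ref{main} in all degrees. For noncompact curves and odd degree, the answer does not involve the number of components.

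\begin{theorem}\label{odd}
Let $t\geq1$, and suppose that $X$ meets the hyperplane at infinity with odd multiplicity, for instance transversally, at every point of $S$. Then for all sufficiently large odd $k$,
$$\cC_k(K)=\frac{qk+t}{2}.$$
\end{theorem}

For the line this is the node count of Gaussian quadrature. The upper bound follows the optimization approach of \cite{RS18,RT}, with an objective function of the least possible growth.

\begin{proof}
The bundle $N=kH_\infty+S$ is oriented and has degree $2d=qk+t$. Divide its sections by one that is positive on $Y$. The polynomials of degree at most $k$ become the space $W=\{f\in H^0(N)\colon f|_S=0\}$. Let $\mathcal M\subseteq W^*$ be the cone generated by the evaluations at points of $K$.

If $\ell\in\mathcal M$ is a boundary point, it annihilates a nonzero $f\geq0$, and its representing measures have at most $d$ atoms. Let $\ell$ be interior. For $\ell'\in\mathcal M$ let $\gamma(\ell')$ be the least total mass of a measure on $Y$ representing $\ell'$. The minimum is attained, as $Y$ is compact, and a minimizer has no atom in $S$. The function $\gamma$ is sublinear and finite near $\ell$. So there is $f\in W$ with $\ell'(f)\leq\gamma(\ell')$ on $\mathcal M$ and equality at $\ell$. Then $1-f\geq0$ on $Y$, and $1-f$ vanishes at the atoms of a minimizer for $\ell$. It is a nonzero section of $N$, since it equals $1$ on $S$. Hence $\cC_k(K)\leq d$.

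For the converse, apply Proposition \ref{zeros} to $N-2S$. It gives $\sigma\geq0$ in $W$ with divisor $2D+2S$ as a section of $N$, where $D\subset K$ is reduced of degree $d-t$. Using local coordinates at the points of $S$, put
$$\ell_0(f)=\sum_{P\in D}f(P)+\sum_{s\in S}f'(s).$$
Since $W$ vanishes on $S$, this functional lies in the closure of $\mathcal M$. Also $\ell_0(\sigma)=0$.

Choose disjoint open neighbourhoods $U_P$ of the $d$ points $P\in D\cup S$. By (P2), for large $k$ the divisor $D+2S$ has no relations. So for each $P$ there is $f_P\in W$ that is positive on $D\setminus\{P\}$, vanishes at least twice on $S\setminus\{P\}$, and has $\ell_0(f_P)<0$. After adding a large multiple of $\sigma$, we have $f_P\geq0$ outside $U_P$. Every $\ell\in\mathcal M$ close to $\ell_0$ is negative on all the $f_P$. Each of its representing measures therefore has an atom in each $U_P$.
\end{proof}

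\section{The TMP in genus at least two and matrix inequalities}\label{S5}

In genus zero and one, the interior of the moment cone is described by the positive definiteness of finitely many matrices built from the given moments; see \cite{Zal22,KZ}. We show that no such description exists in higher genus.

\begin{theorem}\label{nolmi}
Let $g\geq2$, and let $k$ be even or $t=0$. For large $k$, the interior of the cone of functionals in $V^*$ with a $K$--representing measure is not of the form $\{\Psi_1>0,\dots,\Psi_m>0\}$ with polynomials $\Psi_i$. In particular, the closure of this cone is not a spectrahedron.
\end{theorem}

\begin{proof}
Suppose the contrary. Then $\Psi=\prod\Psi_i$ is positive on the strictly positive functionals and vanishes on the boundary of the cone.

Let $\mathcal Z$ be the complex variety of triples $(G,D,\ell)$, where $G$ and $D$ are effective divisors of degrees $2$ and $d-1$ with $G+2D\sim N$, and $\ell$ is a complex functional on $V$ annihilating $H^0(N-D)$. The pairs $(G,[D])$ form an \'etale cover of $\operatorname{Sym}^2X$, pulled back from multiplication by $2$ on $J$. This cover is connected, because $\pi_1(\operatorname{Sym}^2X)\to\pi_1(J)$ is onto. For large $d$, the variety $\mathcal Z$ is a vector bundle over a projective bundle over this cover. So it is smooth and irreducible, and it is defined over $\RR$.

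Take first $G=p+\bar p$ with $p\notin Y$. Proposition \ref{zeros} gives a reduced $D\subset Y$ and $f\geq0$ in $V$ with divisor $G+2D$. Let $\ell$ be the sum of the evaluations on $D$. Every nearby real point of $\mathcal Z$ again consists of a nonreal pair, the real zeros of a nonnegative section, and a positive measure on these zeros. All these functionals lie on the boundary of the cone. So $\Psi(\ell)$ vanishes on a nonempty open subset of $\mathcal Z(\RR)$, and hence on all of $\mathcal Z$.

Now take $G=x+y$ with distinct points $x,y$ on one component of $Y$ and $h^0(G)=1$. This is possible since $g\geq2$. The bundle $N-G$ can be oriented, so there is a reduced $D\subset Y\setminus\{x,y\}$ with $G+2D\sim N$. The sum $\ell$ of the evaluations on $D$ satisfies $\Psi(\ell)=0$. But a nonnegative $f$ with $\ell(f)=0$ lies in $H^0(N-2D)$, and this space is spanned by a section that changes sign at $x$. Thus $\ell$ is strictly positive, a contradiction.

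For the last assertion, note that after removal of a common kernel, the interior of a full dimensional spectrahedron is given by the positivity of the leading principal minors.
\end{proof}

\begin{remark}
Closed convex hulls of curves are projections of spectrahedra \cite{Sch18}. Theorem \ref{nolmi} shows that for $g\geq2$ the auxiliary variables in such a description cannot be avoided.
\end{remark}

\end{document}
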